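\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\hP}{\widehat{\Pr}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title{A simpler algorithm for learning dictionaries\\ with individually recoverable features}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{dictionary learning} one observes vectors $y=Ax$, with $x$ random and sparse, and must
reconstruct the matrix $A\in\R^{n\times m}$. Arora, Bhaskara, Ge and Ma showed that this can be done
in quasipolynomial time, with $x$ as dense as $1/\mathrm{poly}(\log n)$, if the large entries of
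different columns overlap little.

We give a short, self-contained proof of their guarantees, for both nonnegative and signed
dictionaries, using a new algorithm. It guesses columns by averaging a few samples and checks each
guess by measuring three tail probabilities. The check is justified by exchanging coordinates between
two random vectors, an argument that needs no assumption on $A$. The running time also drops from
$n^{O(\log^2 n)}$ to $n^{O(\log(1/\rho))}$, where $\rho$ is the density of $x$.
\end{abstract}

\section{Introduction}

Dictionary learning, or \emph{sparse coding}~\cite{OF97}, models each data point as a combination
$y=Ax$ of a few columns of a fixed matrix $A\in\R^{n\times m}$. Neither $A$ nor the random vector
$x$ is observed, and $m$ may exceed $n$. The first provable algorithms, due to Spielman, Wang and
Wright~\cite{SWW12} for square matrices and to Arora, Ge and Moitra~\cite{AGM14} and Agarwal,
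Anandkumar and Netrapalli~\cite{AAN13} for incoherent ones, need $x$ to have at most about $\sqrt n$
nonzero coordinates.

Arora, Bhaskara, Ge and Ma~\cite{ABGM14} allowed $n/\mathrm{poly}(\log n)$ nonzero coordinates for
dictionaries whose features are \emph{individually recoverable}: each column has many large entries,
and shares few of their positions with the other columns.\footnote{A later manuscript by the same
authors is titled \emph{Provable dictionary learning via column signatures}. Our statements and
comparisons refer to the arXiv version.} Their algorithm enumerates small sets of coordinates, keeps
the correlated ones, and expands these to large sets. An extremal argument, resting on an
inclusion--exclusion bound, shows that the expanded set of greatest empirical bias belongs to a single
column. Columns are then extracted one at a time and refined in a further pass. The weaker of their
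two overlap assumptions, and the case of negative entries, are handled by sketching changes to this
argument.

Other methods for nearly linear sparsity have appeared since, including sum-of-squares
algorithms~\cite{BKS15,MSS16} and the spectral algorithm of Novikov and White~\cite{NW22}. They have
different hypotheses and measure the error differently. We know of no other proof of the theorems
in~\cite{ABGM14}.

This paper proves those theorems, under somewhat weaker numerical conditions, with no expansion,
empirical bias or refinement. One argument covers both overlap assumptions, and negative entries
require one more variance estimate. The only outside results used are the inequalities of Bernstein
and Hoeffding. We obtain the guarantees of~\cite{ABGM14} for a new algorithm, and do not reanalyze
the original one.

\subsection{How to recognize a feature?}

As in~\cite{ABGM14}, coordinates of $x$ are \emph{features} and coordinates of $y$ are
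\emph{pixels}. Each feature is present with probability $\rho$.

It is easy to write down a list of guesses that includes every column. An average of $O(\log n)$
samples that all contain feature $j$ reveals the large entries of column $j$, and we can try all
small groups of samples. A correct guess gives a linear statistic $Z$ of the pixels that is usually
near $0$, and rises to about $1$ or more when feature $j$ is present. The difficulty is to reject
guesses that mix several features.

Any such $Z$ is a sum of independent terms, one for each feature. If all terms are small, a large
value of $Z$ must be made of two moderate deviations, so its probability is at most about the
\emph{square} of the probability of one. Suppose we observe that moderate deviations have probability
at most $\sqrt\rho/2$, while large values have probability at least $\rho/2$. Since
$\rho/2>(\sqrt\rho/2)^2$, some single term must be large. Thresholding $Z$ then detects the
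corresponding feature.

\paragraph{Sources of the ideas.}
The closest earlier method is that of Awasthi and Vijayaraghavan~\cite{AV18}. They also build
candidates from guessed samples and test a candidate through the histogram of a linear statistic.
Their test is justified by a coupling between large and intermediate values of the statistic, for
dictionaries with the restricted isometry property and symmetrically distributed coefficients. We
follow the same plan with a different test. Our squaring inequality (Lemma~\ref{lem:swap}) is a form
of the Hoffmann-J{\o}rgensen inequality~\cite{HJ74} (see \cite[Proposition 6.7]{LT91}), and we prove
it by the classical device of reflecting at a first passage time. That a nearly two-valued sum has one
dominant term is also the theme of the Friedgut--Kalai--Naor theorem~\cite{FKN02}. Enumerating subsets
of a small sample to guess a mean is standard in clustering~\cite{IKI94}, and averaging samples that
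share a feature appears in~\cite{AGM14} and recently in~\cite{CMNPT26}. From~\cite{ABGM14} we keep
the idea of summing the pixels where a column is large, the estimation of a column from the samples
where this sum is high, and the elementary variance bounds, all of which are proved again here.

\section{Definitions and Results}\label{sec:results}

Samples are independent copies of $y=Ax$, where $x\in\{0,1\}^m$ is \emph{$\rho$-Bernoulli}: its
coordinates are independent and equal $1$ with probability $\rho$. This is the model of the theorems
in~\cite{ABGM14}; we do not treat the more general distributions mentioned informally there. Write
$A_j$ for the $j$th column, $A_{ij}$ for its entries, $\mu=\E y$, and
\[
\Gamma_b(j)=\{i\in[n]:|A_{ij}|\ge b\}.
\]
We fix constants $0<\sigma\le 1\le\Lambda$ and assume $|A_{ij}|\le\Lambda$ throughout.
In~\cite{ABGM14}, $m$ is taken to be not much larger than $n$. We allow any polynomial, and fix
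constants $C\ge1$ and $\Delta$ with
\[
m\le n^{C/3},\qquad \Delta\ge 10^5(2C+2).
\]
Thus $C$ can be taken proportional to $\Delta$ once $\Delta$ is large. The algorithm knows
$m,\rho,\sigma,\Lambda$ and $C$. We assume $n$ is sufficiently large, and ``with high probability''
means with probability $1-O(1/n)$. Logarithms are natural. Implicit constants may depend on
$C,\sigma,\Lambda$, except that running-time exponents show $\sigma$ and $\Lambda$ explicitly.

\subsection{Nonnegative dictionaries}

Here $A_{ij}\ge0$, and the rows are normalized so that $\mu_i=\rho\sum_kA_{ik}=1$. The assumptions
involve parameters $d\ge1$, $\tau$ and $\kappa$ satisfying
\begin{equation}\label{eq:params}
\tau\le\frac{\sigma^2}{\Delta\log n},\qquad
\kappa\le\frac{\sigma^2d}{\Delta\Lambda\log n},\qquad
\rho\le\frac{\sigma}{200\Lambda}.
\end{equation}

\begin{description}
\item[Assumption 1:] (Many large entries) $|\Gamma_\sigma(j)|\ge d$ for every feature $j$.
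\item[Assumption 2:] (Small overlaps, with exceptions) Every feature $j$ has a set $E_j$ of at most
$1/(10\sqrt\rho)$ other features, called \emph{exceptional}, such that
\[
|\Gamma_\tau(j)\cap\Gamma_\tau(k)|\le\kappa\quad(k\notin E_j\cup\{j\}),\qquad
\sum_{i\in\Gamma_\tau(j)\cap\Gamma_\tau(k)}A_{ik}\le\frac{\sigma d}{10}\quad(k\in E_j).
\]
\item[Assumption 2$'$:] (Small overlaps) Assumption 2 holds with every $E_j$ empty.
\end{description}

These follow from the assumptions of the same names in~\cite{ABGM14}, after a constant rescaling of
$\Delta$. That paper asks for $\tau=O(\sigma^4/(\Delta\Lambda^2\log n))$,
$\kappa=O(\sigma^8d/(\Delta^2\Lambda^6\log^2n))$, $\rho=o(1/\log^{2.5}n)$ and
$|E_j|=o(1/\sqrt\rho)$.\footnote{It bounds the ``total weight'' of an exceptional overlap by
$\sigma d/10$. Having overlap above $\kappa$ is a symmetric relation, so it does not matter which of
the two columns is used to measure the weight.}

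\begin{definition}
A matrix $\hat A$ is \emph{$\epsilon$-equivalent} to $A$ if, for some fixed reordering of its columns,
$\|Ax-\hat Ax\|_\infty\le\epsilon$ with high probability over a $\rho$-Bernoulli vector $x$.
\end{definition}

\begin{theorem}[Nonnegative case]\label{thm:nonneg}
Algorithm~\ref{alg:main} uses at most $n^{4C+3}$ samples and runs in time
$n^{O(\Lambda\log(1/\rho)/\sigma^2)}$. With high probability its output $\hat A$ satisfies the
following.
\begin{enumerate}
\item Under Assumptions 1 and 2, if $\rho=o(1/\log^2n)$, then $\hat A$ is $o(\rho)$-equivalent to $A$.
\item Under Assumptions 1 and 2$'$, $\hat A$ is $n^{-C}$-equivalent to $A$.
\end{enumerate}
\end{theorem}

The proof occupies Section~\ref{sec:nonneg}.

\medskip\noindent\emph{Remark:} The normalization forces $\log(1/\rho)=O(\log n)$, so the running
time is at most $n^{O(\Lambda\log n/\sigma^2)}$, compared with $n^{O(\Lambda\log^2n/\sigma^4)}$
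in~\cite[Theorem 1]{ABGM14}. For $\rho=1/\mathrm{poly}(\log n)$ it is $n^{O(\log\log n)}$.

\subsection{Dictionaries with negative entries}

For signed matrices the normalization is $\Var y_i=\rho(1-\rho)\sum_kA_{ik}^2=1$. We
keep~\eqref{eq:params} and Assumptions 1 and 2$'$, and add one condition on the rows.

\begin{description}
\item[Assumption 3:] (Small entries carry little variance) For every pixel $i$,
\[
\rho\sum_{k:\,|A_{ik}|<\tau}A_{ik}^2\le\gamma,\qquad\text{where }\gamma=\frac{\sigma^2}{\Delta\log n}.
\]
\end{description}

These three assumptions follow from Assumptions G1, G2$'$ and G3 of~\cite{ABGM14}, so the next result
contains Theorem 2 of that paper.

\begin{theorem}[General case]\label{thm:general}
Under Assumptions 1, 2$'$ and 3, there is an algorithm that uses at most $n^{4C+3}$ samples, runs in
time $n^{O(\Lambda\log(1/\rho)/\sigma^2)}$, and with high probability outputs a matrix that is
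$n^{-C}$-equivalent to $A$.
\end{theorem}

It is proved in Section~\ref{sec:general}.

\section{Nonnegative Dictionary Learning}\label{sec:nonneg}

The algorithm looks for functions of $y$ that agree with the hidden bits $x_j$ on almost all samples.
This is enough to estimate the columns, because
\begin{equation}\label{eq:cov}
\E[(y-\mu)x_j]=\rho(1-\rho)A_j .
\end{equation}
Section~\ref{sec:candidates} shows that every feature has a good candidate function.
Section~\ref{sec:test} shows how to recognize good candidates, and Section~\ref{sec:equiv} bounds the
error in the resulting dictionary. We carry signs along so that the argument can be reused in
Section~\ref{sec:general}.

Set
\[
s=0.02,\qquad \alpha=n^{-2C-1},\qquad t=\lceil10^5\Lambda\log(mn)/\sigma^2\rceil,\qquad
N=\lceil\sqrt n/\alpha^2\rceil .
\]
The algorithm draws a first batch of $\lceil2t/\rho\rceil$ samples and a second batch of $N$ samples.
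The symbols $\hP$ and $\hE$ denote frequencies and averages over the second batch.

\begin{algorithm}[ht]
\caption{Nonnegative Dictionary Learning}\label{alg:main}
\begin{enumerate}
\item \emph{Guess.} For each set of $t$ samples from the first batch, let $v$ be the average of
$y-\mu$ over the set, and let $S=\{i:|v_i|\ge0.98\sigma\}$. If $S\ne\emptyset$, form the
\emph{candidate}
\[
Z(y)=\frac1{\sigma|S|}\sum_{i\in S}\sgn(v_i)(y_i-\mu_i),\qquad\text{and put}\qquad
f_Z(y)=\mathbf 1[Z(y)>0.8].
\]
\item \emph{Test.} Accept $Z$ if
\[
\hP[Z<-s]\le2\alpha,\qquad \hP[|Z|>s]\le\sqrt\rho/3,\qquad \hP[Z>0.9]\ge2\rho/3 .
\]
\item \emph{Select.} Scan the accepted candidates in increasing order of $\hE f_Z$. Select $f_Z$ if
$\hP[f_Z\ne f]>\rho$ for every $f$ already selected. Stop on reaching $m$ functions $f_1,\dots,f_m$.
\item \emph{Estimate.} Let $\tilde A$ have columns $\tilde A_j=\hE[(y-\mu)f_j]/(\rho(1-\rho))$.
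\item \emph{Normalize.} Replace each row of $\tilde A$ by an $\ell_\infty$-nearest nonnegative vector
with sum $1/\rho$. Output the resulting matrix $\hat A$.
\end{enumerate}
\end{algorithm}

Since $\rho\sum_kA_{ik}=1$ and $0\le A_{ik}\le\Lambda$, we have
\begin{equation}\label{eq:basic}
\Var y_i\le\Lambda,\qquad \rho\ge1/(\Lambda^2m).
\end{equation}
The second bound and $m\le n^{C/3}$ give $m\alpha=o(\rho^4)$. In the analysis only, we use the error
level
\[
\eta=2\rho^4\ \text{ under Assumption 2},\qquad \eta=m\alpha\ \text{ under Assumption 2}'.
\]
In both cases $\alpha\le m\alpha\le\eta\le2\rho^4$. Recall also that $\rho\le1/200$.

\subsection{Candidates from Averages of Samples}\label{sec:candidates}

\begin{lemma}\label{lem:guess}
With high probability, for every feature $j$ one of the averages $v$ in Step 1 satisfies
$\|v-A_j\|_\infty\le0.015\sigma$.
\end{lemma}

\begin{proof}
Fix $j$. The expected number of samples in the first batch with $x_j=1$ is at least $2t$. By
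Bernstein's inequality (Theorem~\ref{thm:conc}), there are at least $t$ of them except with
probability $2e^{-t/5}$. Condition on the values of $x_j$ in the batch, and let $x^1,\dots,x^t$ be the
first $t$ hidden vectors with $x_j=1$. For the corresponding average,
\[
v_i-(1-\rho)A_{ij}=\frac1t\sum_{r=1}^t\sum_{k\ne j}A_{ik}(x^r_k-\rho).
\]
The terms on the right are independent, centered and bounded by $\Lambda/t$, and their total variance
is at most $\Lambda/t$ by~\eqref{eq:basic}. So the sum exceeds $0.01\sigma$ in absolute value with
probability at most $2\exp(-t\sigma^2/(3\cdot10^4\Lambda))\le2(mn)^{-3}$. Take a union bound over $i$
and $j$, and note that $\rho|A_{ij}|\le0.005\sigma$.
\end{proof}

A guess this accurate locates all the large entries of $A_j$, which is enough to detect feature $j$.

\begin{lemma}\label{lem:complete}
If $\|v-A_j\|_\infty\le0.02\sigma$, then $v$ yields a candidate $Z$, and for a fresh sample
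\[
\Pr[Z<-s]\le\alpha,\qquad \Pr[|Z|>s]\le\sqrt\rho/4,\qquad \Pr[Z>0.9]\ge\rho-\alpha,\qquad
\Pr[f_Z\ne x_j]\le\eta .
\]
\end{lemma}

\begin{proof}
The set $S$ contains $\Gamma_\sigma(j)$, so $|S|\ge d$. Each $i\in S$ has
$\sgn(v_i)A_{ij}\ge0.96\sigma$, so $S\subseteq\Gamma_\tau(j)$. Write
\[
Z=\sum_ka_k(x_k-\rho),\qquad a_k=\frac1{\sigma|S|}\sum_{i\in S}\sgn(v_i)A_{ik}.
\]
Then $0.96\le a_j\le\Lambda/\sigma$. As $A$ is nonnegative, all the signs are $+1$ and all
$a_k\ge0$. For $k\ne j$, split $S$ according to membership in $\Gamma_\tau(k)$. Assumption 2 gives
\[
0\le a_k\le0.1+\frac\tau\sigma\le0.11\quad(k\in E_j),\qquad
|a_k|\le\frac{\Lambda\kappa/d+\tau}{\sigma}\le\frac{2\sigma}{\Delta\log n}\quad(k\notin E_j\cup\{j\}).
\]
Let $W=\sum_{k\notin E_j\cup\{j\}}a_k(x_k-\rho)$. The normalization gives $\rho\sum_ka_k=1/\sigma$,
and hence
\begin{equation}\label{eq:var}
\Var W\le\frac{2\sigma}{\Delta\log n}\cdot\rho\sum_ka_k\le\frac4{\Delta\log n}.
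\end{equation}
By Bernstein's inequality, $\Pr[|W|>0.01]\le2n^{-\Delta/10^5}\le\alpha$. Now
\[
Z=a_jx_j+\sum_{k\in E_j}a_kx_k+R,\qquad R=W-\rho\Big(a_j+\sum_{k\in E_j}a_k\Big),
\]
and the constant subtracted from $W$ lies between $0$ and $\rho\Lambda/\sigma+0.011\sqrt\rho\le0.006$.
So $|R|\le0.016$ except with probability $\alpha$. Whenever $|R|\le s$, we have:
\begin{itemize}
\item $Z\ge-s$, and $|Z|\le s$ unless a feature in $E_j\cup\{j\}$ is present;
\item $Z\ge0.94$ if $x_j=1$;
\item $Z\le7\cdot0.11+s<0.8$ if $x_j=0$ and at most seven features in $E_j$ are present.
\end{itemize}
A feature in $E_j\cup\{j\}$ is present with probability at most $\rho+\sqrt\rho/10\le\sqrt\rho/5$.
Eight features in $E_j$ are present with probability at most $(\rho|E_j|)^8$, which is at most
$\rho^4$, and is zero under Assumption 2$'$. The four bounds follow.
\end{proof}

\subsection{Identifying the Good Candidates}\label{sec:test}

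We must now show that no mixture of features can pass the test. The next two lemmas concern an
arbitrary affine function $Z(x)=a_0+\sum_{k=1}^ma_kx_k$ of a $\rho$-Bernoulli vector. Every candidate
has this form.

\begin{lemma}[Exchange inequality]\label{lem:swap}
If $|a_k|\le a$ for all $k\ge1$, then
\[
\Pr[|Z|>a+3s]\cdot\Pr[|Z|\le s]\le\Pr[|Z|>s]^2 .
\]
\end{lemma}

\begin{proof}
Let $x'$ be an independent copy of $x$, and put $D_k=\sum_{l=1}^ka_l(x_l-x'_l)$. Let $K$ be the first
index with $|D_K|>2s$, or $K=m$ if there is none. Exchange the first $K$ coordinates of $x$ and $x'$,
and call the results $w$ and $w'$. Then
\[
Z(w)=Z(x)-D_K,\qquad Z(w')=Z(x')+D_K .
\]
The exchange negates $D_1,\dots,D_K$, so it leaves $K$ unchanged and is its own inverse. It also maps
each pair of vectors to a pair of equal probability. Hence $(w,w')$ has the same distribution as
$(x,x')$.

Suppose $|Z(x)|>a+3s$ and $|Z(x')|\le s$. Then $|D_m|>2s$. Since the increments of $D_k$ are at most
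$a$ in absolute value, $2s<|D_K|\le2s+a$. Therefore $|Z(w)|>s$ and $|Z(w')|>s$. Comparing the
probabilities of these two events proves the lemma.
\end{proof}

Applied to an accepted candidate, the inequality produces a feature that $f_Z$ almost never misses.
The error of $f_Z$ is then controlled by how much $\E f_Z$ exceeds $\rho$, which explains the order
used in Step 3.

\begin{lemma}\label{lem:sound}
Suppose $\Pr[Z<-s]\le3\alpha$, $\Pr[|Z|>s]\le\sqrt\rho/2$ and $\Pr[Z>0.9]\ge\rho/2$. Then for some
feature $j$,
\[
\Pr[f_Z\ne x_j]\le\E f_Z-\rho+\alpha .
\]
\end{lemma}

\begin{proof}
If $|a_k|\le0.84$ for all $k\ge1$, then Lemma~\ref{lem:swap} gives $(\rho/2)(1-\sqrt\rho/2)\le\rho/4$,
which is false. So $|a_j|>0.84$ for some feature $j$.

Changing $x_j$ from $0$ to $1$ adds $a_j$ to $Z$ and multiplies the probability of $x$ by
$\rho/(1-\rho)$. If $a_j<-0.84$, this gives
\[
\Pr[Z<-s]\ge\frac\rho{1-\rho}\Pr[x_j=0,\ |Z|\le s]\ge\frac\rho2>3\alpha,
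\]
a contradiction. Thus $a_j>0.84$. The same change of $x_j$ now gives
\[
\Pr[x_j=1,\ Z\le0.8]\le\frac\rho{1-\rho}\Pr[Z<-s]\le\frac\alpha2 .
\]
Finally, $\Pr[f_Z\ne x_j]=\E f_Z-\rho+2\Pr[x_j=1,\ f_Z=0]$.
\end{proof}

It remains to pass from probabilities to frequencies. Fix a first batch for which the conclusion of
Lemma~\ref{lem:guess} holds. The number of candidates is at most
\begin{equation}\label{eq:count}
\binom{\lceil2t/\rho\rceil}{t}\le(3e/\rho)^t=n^{O(\Lambda\log(1/\rho)/\sigma^2)}\le e^{O(\log^2n)} .
\end{equation}
With high probability the second batch has the following properties.
\begin{enumerate}
\item[(a)] For all candidates $Z$ and features $j,k$, the frequencies of the events $Z<-s$, $|Z|>s$,
$Z>0.9$, $f_Z=1$, $f_Z\ne x_j$ and $x_j\ne x_k$ are within $\alpha$ of their probabilities.
\item[(b)] For all $i,j$, the average $\hE[(y_i-\mu_i)x_j]$ is within $m\Lambda\alpha$ of its
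expectation.
\item[(c)] Every sample has $\|y-\mu\|_\infty\le B$, where $B=(4C+6)\Lambda\log n$.
\end{enumerate}
Indeed, $(y_i-\mu_i)x_j$ ranges over an interval of length at most $m\Lambda$. So by Hoeffding's
inequality each estimate in (a) and (b) fails with probability at most $2e^{-2\sqrt n}$,
and~\eqref{eq:count} allows a union bound. For (c), Bernstein's inequality and~\eqref{eq:basic} give
$\Pr[|y_i-\mu_i|>B]\le2e^{-B/\Lambda}$, and we sum over the $nN$ entries of the batch. From now on we
assume (a)--(c).

\begin{lemma}\label{lem:select}
Step 3 selects $m$ functions. After renumbering them, $\hP[f_j\ne x_j]\le5\eta$ for every $j$.
\end{lemma}

\begin{proof}
Call an accepted candidate \emph{good} if $\hE f_Z\le\rho+2\eta$. By Lemmas~\ref{lem:guess}
and~\ref{lem:complete} and property (a), every feature $j$ has a good candidate with
$\hP[f_Z\ne x_j]\le2\eta$. Conversely, by (a), every good candidate satisfies the hypotheses of
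Lemma~\ref{lem:sound} and has $\E f_Z\le\rho+3\eta$. So it satisfies $\hP[f_Z\ne x_j]\le5\eta$ for
some $j$.

For $j\ne k$ we have $\hP[x_j\ne x_k]\ge2\rho(1-\rho)-\alpha>\rho+10\eta$. The good candidates
therefore fall into $m$ nonempty classes, one for each feature. Two functions from the same class
disagree with frequency at most $10\eta<\rho$, and two from different classes disagree with frequency
more than $\rho$. Step 3 scans the good candidates before all others, so it selects one from each
class and stops.
\end{proof}

\subsection{From Detected Features to an Equivalent Dictionary}\label{sec:equiv}

\begin{proof}[Proof of Theorem~\ref{thm:nonneg}]
The two batches contain at most $n^{4C+3}$ samples in total. Each candidate takes polynomial time to
process, and Step 5 solves one linear program for each row. So~\eqref{eq:count} gives the running
time.

By Lemma~\ref{lem:select} and (c), replacing $f_j$ by $x_j$ changes $\hE[(y_i-\mu_i)f_j]$ by at most
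$5\eta B$. Together with (b) and~\eqref{eq:cov}, this gives
\begin{equation}\label{eq:entry}
|\tilde A_{ij}-A_{ij}|\le\delta:=\frac{5\eta B+m\Lambda\alpha}{\rho(1-\rho)}
=O\Big(\frac{\eta\log n}\rho\Big)\qquad\text{for all }i,j.
\end{equation}
The rows of $A$ are themselves nonnegative with sum $1/\rho$. Hence Step 5 moves each entry by at most
$\delta$, and $|\hat A_{ij}-A_{ij}|\le2\delta$.

Under Assumption 2$'$ we have $\eta=m\alpha$. Using $1/\rho=O(m)$ and $m^3\le n^C$, we get, for every
$x\in\{0,1\}^m$,
\begin{equation}\label{eq:final}
\|Ax-\hat Ax\|_\infty\le2m\delta=O(m^3\alpha\log n)\le n^{-C}.
\end{equation}

Under Assumption 2 we have $\delta=O(\rho^3\log n)$. Each row $u$ of $A-\hat A$ satisfies
$\sum_ku_k=0$, $\|u\|_\infty\le2\delta$ and $\|u\|_1\le2/\rho$. For a fresh $\rho$-Bernoulli vector
$x$, the sum $\sum_ku_kx_k$ thus has mean zero and variance at most
$\rho\|u\|_\infty\|u\|_1\le4\delta$. By Bernstein's inequality and a union bound over the rows, with
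high probability
\[
\|Ax-\hat Ax\|_\infty=O\big(\sqrt{\delta\log n}+\delta\log n\big).
\]
When $\rho=o(1/\log^2n)$, we have $\delta\log n=o(\rho^2)$, and this bound is $o(\rho)$.
\end{proof}

\section{General Case}\label{sec:general}

For a signed dictionary the mean $\mu$ is unknown. We draw $N$ additional samples and use their mean
$\hat\mu$ in place of $\mu$ in Steps 1 and 4. We omit Step 5 and output $\tilde A$. The sample and
time bounds still hold.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
There are no exceptional features, and $\eta=m\alpha$. So the proof of~\eqref{eq:entry} used
nonnegativity and the normalization for only three things: the bounds~\eqref{eq:basic}, the variance
bound~\eqref{eq:var}, and knowledge of $\mu$. We take these in turn.

\emph{The bounds~\eqref{eq:basic}.} These follow from
$1=\Var y_i=\rho(1-\rho)\sum_kA_{ik}^2\le\rho m\Lambda^2$ and $\Lambda\ge1$.

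\emph{The variance bound.} As in~\cite{ABGM14}, we separate large entries from small ones. In the
proof of Lemma~\ref{lem:complete} we have $S\subseteq\Gamma_\tau(j)$, so
$|S\cap\Gamma_\tau(k)|\le\kappa$ for $k\ne j$. Applying Cauchy--Schwarz on $S\cap\Gamma_\tau(k)$ and
on $S\setminus\Gamma_\tau(k)$ gives
\[
a_k^2\le\frac2{\sigma^2|S|^2}\Big(\kappa\sum_{i\in S}A_{ik}^2
+|S|\sum_{i\in S:\,|A_{ik}|<\tau}A_{ik}^2\Big).
\]
Multiply by $\rho(1-\rho)$ and sum over $k\ne j$. The normalization and Assumption 3 yield
\[
\Var W\le\frac2{\sigma^2}\Big(\frac\kappa{|S|}+\gamma\Big)\le\frac4{\Delta\log n},
\]
which is the conclusion of~\eqref{eq:var}.

\emph{The mean.} By Hoeffding's inequality, $\|\hat\mu-\mu\|_\infty\le m\Lambda\alpha=o(1)$ with high
probability. Fix such a $\hat\mu$. Each average $v$ moves by $o(1)$, so Lemma~\ref{lem:guess} still
supplies the accuracy $0.02\sigma$ that Lemma~\ref{lem:complete} needs. In the proof of
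Lemma~\ref{lem:complete}, $R$ gains an additive constant of size $o(1)$, so $|R|\le0.016+o(1)\le s$
except with probability $\alpha$. Lemmas~\ref{lem:swap} and~\ref{lem:sound} allow any constant term,
so Lemma~\ref{lem:select} holds as before. In Step 4, using $\hat\mu$ for $\mu$ changes each entry by
at most $m\Lambda\alpha/(\rho(1-\rho))\le\delta$.

Thus $|\tilde A_{ij}-A_{ij}|\le2\delta$ for all $i,j$, and~\eqref{eq:final} holds for $\tilde A$.
\end{proof}

\appendix
\section{Probability Inequalities}

We use the following two standard bounds; see \cite[Chapter 2]{BLM13}.

\begin{theorem}\label{thm:conc}
Let $X_1,\dots,X_r$ be independent real random variables, let $X$ be their sum, and let $\lambda>0$.
\begin{enumerate}
\item \emph{(Bernstein)} If $|X_i-\E X_i|\le M$ for all $i$ and $\Var X\le V$, then
\[
\Pr[|X-\E X|>\lambda]\le2\exp\Big(-\frac{\lambda^2}{2V+\frac23M\lambda}\Big).
\]
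\item \emph{(Hoeffding)} If each $X_i$ takes values in an interval of length $L$, then
\[
\Pr[|X-\E X|>rL\lambda]\le2\exp(-2r\lambda^2).
\]
\end{enumerate}
\end{theorem}

\end{document}
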